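\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OS}{\mathcal O_S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bF}{\mathbf F}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ff}{\mathfrak f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
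\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Translates of periodic orbits without linearization]
{Translates of $S$-arithmetic periodic orbits\\ without linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Shapira and Zheng: in an $S$-arithmetic
homogeneous space, the translates of a periodic orbit of a reductive subgroup of
maximal rank lose no mass and accumulate only on algebraic measures. The proof
does not use the linearization technique. The exceptional points in Ratner's
theorem diverge under a diagonal flow on a larger space of lattices, so the
estimate that excludes escape of mass also excludes these points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $\Gamma$ be a lattice in a locally compact group $G$ and put $X=G/\Gamma$.
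An orbit of a closed subgroup $L<G$ is \emph{periodic} if it carries an
$L$-invariant probability measure, and a measure of this kind is called
\emph{algebraic}. When $L\Gamma/\Gamma$ is periodic we write $\mu_L$ for its
measure. Every translate $g\mu_L$ is again algebraic.

\begin{problem}\label{prob}
Given a periodic orbit $H\Gamma/\Gamma$, describe the weak$^*$ limits of the
sequences $g_i\mu_H$ with $g_i\in G$.
\end{problem}

\noindent One hopes to show that the limits have mass one (non-escape of mass)
and that they are algebraic (rigidity). The following results are the closest to
our subject.
\begin{itemize}
\item When unipotent elements of $H$ act ergodically on the orbit, rigidity is
due to Mozes and Shah \cite{MS95} for real groups and to Gorodnik and Oh
\cite{GO11} for $S$-arithmetic quotients.
\item Eskin, Mozes and Shah \cite{EMS96,EMS97} treated reductive subgroups of
real groups, which need not contain any unipotent element.
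\item Richard and Zamojski \cite{RZ16} studied translates of bounded pieces of
reductive orbits in $S$-arithmetic quotients. Shapira and Zheng \cite{SZ21}
solved Problem~\ref{prob} in such quotients when $H$ is reductive of maximal
rank.
\end{itemize}
These proofs share a plan. A limit measure is invariant under a unipotent flow,
and Ratner's theorem describes its ergodic components. The unwanted components
are then excluded by the linearization technique of Dani and Margulis
\cite{DM93}. This last step is the longest, especially when several places are
present. We reprove the main theorem of \cite{SZ21} without it.

\subsection{Motivating example}\label{sec:example}
Let $X=\SL_2(\R)/\SL_2(\Z)$ and let $H\Gamma/\Gamma$ be a closed geodesic.
Suppose we know that the translates of $\mu_H$ form a tight family, and that a
limit $\mu$ is invariant under the upper triangular unipotent group. To identify
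$\mu$ with the Haar measure we must show that it gives no mass to closed
horocycles. A lattice on a closed horocycle has a horizontal vector, so it
diverges under the powers of $a=\operatorname{diag}(1/2,2)$. But the measures
$a^k\mu$ are themselves limits of translates of $\mu_H$, so they form a tight
family. Hence the divergent points are $\mu$-null.

For a general group the exceptional orbits cannot be pushed to infinity inside
$X$, which may even be compact. We therefore leave $X$. Let $\fg$ be the rational
Lie algebra, assumed simple, and let $z$ generate the unipotent flow. If $g\Gamma$
is exceptional, then $\Ad(g^{-1})z$ lies in a proper rational subspace of $\fg$.
So the lattice $\Ad(g)\fg_\Z$ has a nonzero vector in the hyperplane $z^\perp$
defined by the Killing form. This hyperplane is the same for all the exceptional
orbits. If $a\in\SL(\fg\otimes\R)$ contracts it, then all the exceptional points
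diverge under $a$ in the space of lattices in $\fg\otimes\R$. Although $a$ does
not come from $G$, the proof of non-escape of mass will show that the measures
$a^k\mu$ are still tight.

\subsection{Limiting distributions of translates}\label{sec:results}
We fix the following notation for the whole paper. Let $S$ be a finite set of
places of $\Q$ with $\infty\in S$, let $\Q_S=\prod_{v\in S}\Q_v$, and let $\OS$
be the ring of $S$-integers. The groups $\bH\subset\bG$ are connected reductive
$\Q$-groups without nontrivial $\Q$-characters, and $\bH$ contains a maximal
torus of $\bG$. Their Lie algebras over $\Q$ are $\fh\subset\fg$. We put
$G=\bG(\Q_S)$, embed $\bG(\Q)$ in $G$ diagonally, and view each $\bG(\Q_v)$ as a
direct factor of $G$. Finally, $\Gamma<\bG(\Q)$ is commensurable with
$\bG(\OS)$, $X=G/\Gamma$, and $H$ has finite index in $\bH(\Q_S)$. Both $X$ and
$H\Gamma/\Gamma$ have finite volume \cite[Theorem 5.7]{PR94}.

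\begin{theorem}[Shapira--Zheng]\label{thm:main}
For every sequence $g_i\in G$, a subsequence of $g_i\mu_H$ converges to an
algebraic probability measure. The limit has the form $g\mu_L$, where $g\in G$
and $L$ has finite index in $\bL(\Q_S)$ for a connected reductive $\Q$-subgroup
$\bL\supset\bH$ without nontrivial $\Q$-characters.
\end{theorem}

For $\Gamma=\bG(\OS)$ the first sentence is \cite[Theorem 1.7]{SZ21}. It is
stated there on $\Gamma\backslash G$, and inversion identifies the two spaces. We
do not revisit the applications given in \cite{SZ21}.

Call a sequence $\gamma_i\in\Gamma$ \emph{generic} if no proper $\Q$-subgroup of
$\bG$ contains $\gamma_i\bH\gamma_i^{-1}$ for infinitely many $i$. Subsequences
of a generic sequence are generic. Theorem~\ref{thm:main} will be reduced to the
following case.

\begin{theorem}\label{thm:generic}
If $\gamma_i\in\Gamma$ is generic, then a subsequence of $\gamma_i\mu_H$
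converges to $\mu_L$ for a subgroup $L$ of finite index in $G$.
\end{theorem}

\subsection{About the proof of Theorem~\ref{thm:main}}
We quote two substantial results, both also used in \cite{SZ21}: the
nondivergence estimate of Kleinbock and Tomanov (Theorem~\ref{thm:KT}) and the
classification of unipotent-invariant measures (Theorem~\ref{thm:Ratner}).

In \S\ref{sec:growth} we attach to a representation $\bG\to\SL_m$ a function
$\ell$ on $\SL_m(\Q_S)$, which measures the covolumes of translated rational
subspaces. In \S\ref{sec:nondiv} we prove one nondivergence estimate, valid for
every $a\in\SL_m(\Q_S)$ with $\ell(a)$ bounded below. It is used twice.
\begin{enumerate}
\item[(i)] The function $\ell$ is bounded below on $G$. This gives non-escape of
mass.
\item[(ii)] On each simple ideal of $\fg$ not contained in $\fh$, the function
$\ell$ tends to infinity along generic sequences. This leaves room to translate
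by any fixed element of $\SL_m(\Q_S)$, as \S\ref{sec:example} requires.
\end{enumerate}
Three elementary lemmas are collected in \S\ref{sec:aux}, and the proof is
completed in \S\ref{sec:rigidity}.

Step (ii) replaces the linearization of \cite[\S\S5.2--5.3]{SZ21} by the
one-paragraph proof of Proposition~\ref{prop:hyperplane}. Two further changes
shorten the argument. We parametrize $\bH$ by a rational map, so the only
$(C,\alpha)$-good functions we need come from polynomials. We obtain a full
$p$-adic unipotent flow directly from the Cayley--Hamilton theorem. Together
these make the $p$-adic analysis of \cite[\S2 and \S4]{SZ21} unnecessary. There
is also no induction through quotient groups.

\begin{remark}
Several ideas are borrowed. The reduction to generic sequences and the production
of a unipotent direction by rescaling in the Lie algebra come from \cite{EMS96};
we carry out the reduction as in \cite[\S5]{SZ21}. The proof of
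Proposition~\ref{prop:growth} adapts the algebraic argument that ends
\cite[\S4]{EMS96} and \cite[\S5.4]{SZ21}. There it is applied, after
linearization, to a subgroup supplied by Ratner's theorem; we apply it beforehand
to all rational subspaces. Lower bounds like Proposition~\ref{prop:lower} appear
in \cite{EMS97,RS18,SZ21}, and our proof uses a quantitative form of Kostant's
observation that a vector of weight zero has a closed orbit. Deducing almost sure
Diophantine statements from nondivergence along a diagonal flow is the method of
Kleinbock and Margulis \cite{KM98}. A Diophantine view of the exceptional set is
developed, by means of linearization, in \cite{LMMS19}. We have not seen
nondivergence in the space of lattices in $\fg$ used as a substitute for
linearization.
\end{remark}

\section{Growth of covolumes}\label{sec:growth}
In this section we define $\ell$ and prove the two facts about it announced
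above. We often use that $\bH$ is unirational over $\Q$, so that $\bH(\Q)$ is
Zariski dense in $\bH$ \cite[18.2 and 18.3]{Bor91}.

Let $\tau$ be a $\Q$-representation of $\bG$ of dimension $m\ge2$. Its
determinant is a $\Q$-character, hence trivial. The group $\Gamma$ preserves an
$\OS$-lattice, so we may choose coordinates with
$\tau(\Gamma)\subset\SL_m(\OS)$. We write $g$ for $\tau(g)$ and let matrices act
also on exterior powers, which carry their standard bases. Let $\|\cdot\|_v$ be
the Euclidean norm if $v=\infty$ and the maximum norm otherwise. The
\emph{content} of a vector $w=(w_v)\in\Q_S^n$ is
$c(w)=\prod_{v\in S}\|w_v\|_v$. It satisfies
$c(w_1\wedge\dots\wedge w_r)\le c(w_1)\cdots c(w_r)$.

For a nonzero subspace $E\subset\Q^m$, let $w_E$ be the wedge product of a basis
of $E\cap\Z^m$. For $a\in\SL_m(\Q_S)$, the number $c(aw_E)$ is the covolume of
the module $a(E\cap\OS^m)$; see \cite[\S7]{KT07}.

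Fix a finite set $\Sigma\subset\bH(\Q)$, containing $e$, such that
\begin{equation}\label{eq:Sigma}
\begin{gathered}
\text{a polynomial of degree at most $2m$ in the entries of $\tau(h)$}\\
\text{which vanishes on $\Sigma$ vanishes on all of $\bH$.}
\end{gathered}
\end{equation}
Such a set exists because these polynomials form a finite-dimensional space. For
$a\in\SL_m(\Q_S)$ define
\[
\ell(a)=\inf_{0\ne E\subsetneq\Q^m}\ \max_{\sigma\in\Sigma}\ c(a\sigma w_E).
\]
We write $\ll$ for an inequality up to a positive constant that depends only on
the data fixed so far and on any subscripts. Clearly
\begin{equation}\label{eq:shift}
\ell(ba)\gg_b\ell(a)\qquad\text{for } a,b\in\SL_m(\Q_S).
\end{equation}

\begin{lemma}\label{lem:height}
Let $D$ be a positive integer and $R>0$. Nonzero vectors in $D^{-1}\OS^n$ have
content at least $1/D$, and those of content at most $R$ lie on finitely many
lines.
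\end{lemma}

\begin{proof}
Write $w=D^{-1}qw_0$ with $w_0\in\Z^n$ primitive and $0\ne q\in\OS$. The product
formula gives $c(q)\ge1$ and $c(D)\le D$. Hence $c(w)\ge\|w_0\|_\infty/D$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\inf_{g\in G}\ell(g)>0$.
\end{proposition}

\begin{proof}
Let $E\subset\Q^m$ have dimension $k\ge1$. By \eqref{eq:Sigma}, the span of the
orbit $\bH w_E$ has a basis $\sigma_1w_E,\dots,\sigma_rw_E$ with
$\sigma_j\in\Sigma$. The rational vector
\[
y=\sigma_1w_E\wedge\dots\wedge\sigma_rw_E\in
\textstyle\bigwedge^r\bigl(\bigwedge^k\Q^m\bigr)
\]
spans an $\bH$-invariant line. Since $\bH$ has no nontrivial $\Q$-characters, it
fixes $y$. The denominators of $y$ are bounded independently of $E$, so
$c(y)\gg1$ by Lemma~\ref{lem:height}.

Let $v\in S$. Over a finite extension $\mathbb K$ of $\Q_v$, choose a split
maximal torus $\bT\subset\bH$ of $\bG$ and a Borel subgroup
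$\mathbf B\supset\bT$ of $\bG$. As $\bG/\mathbf B$ is projective,
$\bG(\mathbb K)=\Omega\,\mathbf B(\mathbb K)$ for a compact set $\Omega$. The
vector $y$ has weight zero, so for $b\in\mathbf B(\mathbb K)$ the difference
$by-y$ is a sum of vectors of positive weights. Projecting to the zero weight
space gives $\|y\|_v\ll\|by\|_v$. Thus $\|y\|_v\ll\|g_vy\|_v$ for all
$g_v\in\bG(\Q_v)$. The constant is uniform in $E$, because only finitely many
pairs $(k,r)$ occur. Multiplying over $v$, we get for $g\in G$
\[
1\ll c(y)\ll c(gy)\le\Bigl(\max_{\sigma\in\Sigma}c(g\sigma w_E)\Bigr)^r.
\qedhere
\]
\end{proof}

For the next statement, note that $\fh$ contains a Cartan subalgebra of $\fg$,
so it meets every nonzero ideal of $\fg$ nontrivially.

\begin{proposition}\label{prop:growth}
Let $\ff$ be a simple ideal of the $\Q$-Lie algebra $\fg$ with
$\ff\not\subset\fh$, and let $\tau$ be the adjoint representation of $\bG$ on
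$\ff$. If $\gamma_i\in\Gamma$ is generic, then $\ell(\gamma_i)\to\infty$.
\end{proposition}

\begin{proof}
Suppose not. After passing to a subsequence, there are subspaces
$0\ne E_i\subsetneq\ff$ such that $c(\gamma_i\sigma w_{E_i})$ is bounded for each
$\sigma\in\Sigma$. These vectors have bounded denominators over $\OS$. By
Lemma~\ref{lem:height} we may assume that, for each $\sigma\in\Sigma$, the
subspace $\gamma_i\sigma E_i$ does not depend on $i$. Put $E=\gamma_iE_i$ and
$\theta_i(h)=\gamma_ih\gamma_i^{-1}$. Then
\begin{equation}\label{eq:same}
\theta_i(h)E=\theta_1(h)E
\end{equation}
for all $i$ and all $h\in\Sigma$. Equation \eqref{eq:same} says that
$\theta_i(h)w_E$ and $\theta_1(h)w_E$ are proportional, which is the vanishing of
polynomials of degree at most $2m$ in $\tau(h)$. So it holds for all $h\in\bH$.

Let $\mathcal E=\{\theta_1(h)E:h\in\bH(\Q)\}$, and let $\mathbf J$ be the
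$\Q$-subgroup of $\bG$ that stabilizes every member of $\mathcal E$. For
$h,h'\in\bH(\Q)$, equation \eqref{eq:same} gives
\[
\theta_i(h)\,\theta_1(h')E=\theta_i(hh')E=\theta_1(h)\,\theta_1(h')E.
\]
Thus $\theta_i(h)$ and $\theta_1(h)$ induce the same permutation of $\mathcal E$.
It follows that $\theta_i(h)$ normalizes $\mathbf J$ and that
$\theta_1(h)^{-1}\theta_i(h)\in\mathbf J$. By genericity $\mathbf J$ is normal in
$\bG$.

The ideal $\Lie\mathbf J$ preserves $E$, which is not an ideal of $\ff$. So it
does not contain $\ff$, and therefore $\ff\cap\Lie\mathbf J=0$. For
$x\in\mathbf J$ and $Y\in\ff$, the vector $\Ad(x)Y-Y$ lies in both ideals. Hence
$\mathbf J$ acts trivially on $\ff$, and $\theta_i(h)$ acts on $\ff$ as
$\theta_1(h)$ does. The nonzero subspace $\ff\cap\Ad(\gamma_1)\fh$ is thus
invariant under every $\theta_i(\bH)$, and by genericity under $\bG$. Since $\ff$
is simple, $\ff\subset\Ad(\gamma_1)\fh$. So $\ff\subset\fh$, a contradiction.
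\end{proof}

\section{Nondivergence}\label{sec:nondiv}
In this section we turn lower bounds for $\ell$ into statements about measures.
We keep the notation of \S\ref{sec:growth}. To $x=g\Gamma\in X$ we attach the
lattice $\Lambda_x=g\OS^m$ in $\Q_S^m$, and for any lattice $\Lambda$ we put
$\delta(\Lambda)=\inf\{c(y):0\ne y\in\Lambda\}$. This function is upper
semicontinuous, being locally an infimum of continuous functions.

\subsection{Good functions and the basic estimate}
Give $\Q_S^d$ the maximum metric and a Haar measure $\lambda$. Its balls are
products $B=\prod_{v\in S}B_v$, and $3^mB$ denotes the concentric ball with
radius multiplied by $3^m$. A continuous function $f\ge0$ is
\emph{$(C,\alpha)$-good} on a set if, for every ball $B$ in that set and every
$\eta>0$,
\[
\lambda\{t\in B:f(t)<\eta\}\le C\bigl(\eta/\sup\nolimits_Bf\bigr)^\alpha\lambda(B).
\]
Absolute values of polynomials of bounded degree on $\Q_v^d$ are good with
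uniform constants. Goodness is preserved, with controlled constants, by maxima,
by multiplication by a function lying between two positive constants, and by
forming products $\prod_vf_v(t_v)$. See
\cite[Lemmas 2.1 and 2.4, Corollary 2.3]{KT07}.

\begin{theorem}[{\cite[Theorem 8.3]{KT07}}]\label{thm:KT}
Let $B\subset\Q_S^d$ be a ball, let $\psi:3^mB\to\SL_m(\Q_S)$ be continuous, and
let $C,\alpha>0$ and $0<\rho<1$. Assume that for every nonzero subspace
$E\subset\Q^m$ the function $t\mapsto c(\psi(t)w_E)$ is $(C,\alpha)$-good on
$3^mB$ and has supremum at least $\rho$ on $B$. Then for $0<\eta\le\rho$,
\[
\lambda\{t\in B:\delta(\psi(t)\OS^m)<\eta\}\le C'(\eta/\rho)^\alpha\lambda(B),
\]
where $C'$ depends only on $C$, $d$, $m$ and $S$.
\end{theorem}

We also need a simple fact about a $\Q$-group $\bF$. A subgroup of index $n$ in
$\bF(\Q_S)$ contains all $n!$-th powers, and by the inverse function theorem
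these powers fill a neighborhood of $e$. So \emph{a subgroup of finite index is
open and contains every divisible subgroup.}

In the next proposition it is essential that $a$ need not lie in $\tau(G)$.

\begin{proposition}\label{prop:nondiv}
For all $\rho,\eps>0$ there is $\eta>0$ such that every $a\in\SL_m(\Q_S)$ with
$\ell(a)\ge\rho$ satisfies
\[
\mu_H\{x\in X:\delta(a\Lambda_x)<\eta\}\le\eps.
\]
\end{proposition}

\begin{proof}
Choose a dominant rational map $\phi$ from an affine space $\mathbb A^d$ to
$\bH$, defined over $\Q$. After translations in the source and target, $\phi$ is
regular at $0$ and $\phi(0)=e$. Choose a polynomial $q$ with $q(0)=1$ such that
$\phi$ is regular where $q\ne0$ and $q\cdot(\tau\circ\phi)$ has polynomial
entries. Since $H$ is open, there is a ball $B\subset\Q_S^d$ about $0$ such that
all $t\in3^mB$ satisfy $\frac12\le|q(t_v)|_v\le2$ for $v\in S$, and
$\phi(t):=(\phi(t_v))_v\in H$. Choose also a compact set $K\subset H$ with
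$\mu_H(K\Gamma/\Gamma)\ge1-\eps/2$.

Let $\ell(a)\ge\rho$ and $h\in K$. We check the hypotheses of
Theorem~\ref{thm:KT} for $\psi(t)=a\phi(t)h$, with constants independent of $a$
and $h$. Up to a bounded factor, $\|a_v\phi(t_v)h_vw_E\|_v$ is a maximum of
absolute values of polynomials of bounded degree in $t_v$. So
$c(\psi(t)w_E)$ is good with uniform constants.

Next, $\phi(B_v)$ is Zariski dense in $\bH$. Hence finitely many operators
$\phi(t_v)$ with $t_v\in B_v$ form a basis for the span of $\bH(\Q_v)$ in the
endomorphisms of $\bigwedge\Q_v^m$. The coordinates of $\sigma h_v^{-1}$ in this
basis are bounded for $\sigma\in\Sigma$ and $h\in K$. Applying this expansion to
$h_vw_E$, we get
\[
\|a_v\sigma w_E\|_v\ll_K\sup_{t_v\in B_v}\|a_v\phi(t_v)h_vw_E\|_v.
\]
Multiplying over $v$ gives $\sup_Bc(\psi(t)w_E)\gg_K\ell(a)\ge\rho$ when
$E\ne\Q^m$. When $E=\Q^m$ the function equals $1$.

Theorem~\ref{thm:KT} now provides $\eta>0$, independent of $a$, such that
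\[
\lambda\{t\in B:\delta(a\Lambda_{\phi(t)x})<\eta\}\le\tfrac\eps2\,\lambda(B)
\qquad\text{for all } x\in K\Gamma/\Gamma.
\]
Integrate over $x$ with respect to $\mu_H$. Since every $\phi(t)$ preserves
$\mu_H$, Fubini's theorem gives the assertion.
\end{proof}

\subsection{Translates avoid infinity and hyperplanes}

\begin{corollary}\label{cor:tight}
The family $\{g\mu_H:g\in G\}$ is tight.
\end{corollary}

\begin{proof}
Take $\tau$ faithful. As $\Gamma$ is a lattice in $G$, the map
$x\mapsto\Lambda_x$ is proper \cite[Theorem 1.13]{Rag72}. By Mahler's criterion
\cite[Theorem 7.10]{KT07}, each set $\{x:\delta(\Lambda_x)\ge\eta\}$ is therefore
compact. Now combine Propositions~\ref{prop:lower} and~\ref{prop:nondiv}.
\end{proof}

The following proposition takes the place of linearization.

\begin{proposition}\label{prop:hyperplane}
Suppose that $g_i\in G$, $\ell(g_i)\to\infty$ and $g_i\mu_H\to\mu$. Let $v\in S$
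and let $W\subset\Q_v^m$ be a linear hyperplane. Then the set
\[
Z=\{g\Gamma:\ g_vy\in W\text{ for some nonzero }y\in\Q^m\}
\]
is $\mu$-null.
\end{proposition}

\begin{proof}
Choose $a\in\SL_m(\Q_v)\subset\SL_m(\Q_S)$ acting on $W$ as a scalar of absolute
value less than $1$. Given $\eps>0$, take $\eta$ from
Proposition~\ref{prop:nondiv} with $\rho=1$, and consider the open sets
$X_k=\{x:\delta(a^k\Lambda_x)<\eta\}$. For fixed $k$, \eqref{eq:shift} gives
$\ell(a^kg_i)\ge1$ for all large $i$, and then $(g_i\mu_H)(X_k)\le\eps$. Hence
$\mu(X_k)\le\eps$ for every $k$. If $g\Gamma\in Z$, we may scale $y$ to lie in
$\OS^m$, and $c(a^kgy)\to0$. So each point of $Z$ lies in $X_k$ for all large
$k$. By Fatou's lemma, $\mu(Z)\le\eps$.
\end{proof}

\section{Auxiliary results in group theory}\label{sec:aux}
This section contains three independent lemmas. The first serves the reduction to
generic sequences, the second produces a unipotent flow, and the third handles
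subgroups of finite index.

\begin{lemma}\label{lem:intermediate}
Let $\bM$ be a connected $\Q$-subgroup with $\bH\subset\bM\subset\bG$. Then $\bM$
is reductive and has no nontrivial $\Q$-characters. The elements
$g\in\bG(\overline\Q)$ with $g\bH g^{-1}\subset\bM$ lie in finitely many cosets
$\bM w$.
\end{lemma}

\begin{proof}
Let $\bT\subset\bH$ be a maximal torus of $\bG$, and let $\mathbf R$ be the
unipotent radical of $\bM$. The determinant of $\bH$ on $\Lie\mathbf R$ is a
$\Q$-character, so the weights of $\bT$ on $\Lie\mathbf R$ sum to zero. The
connected solvable group $\bT\mathbf R$ lies in a Borel subgroup of $\bG$, so
these weights are positive roots. Hence $\mathbf R$ is trivial. A $\Q$-character
of $\bM$ is trivial on $\bH$, hence on $\bT$, hence on $\bM$.

If $g\bH g^{-1}\subset\bM$, then the maximal tori $g\bT g^{-1}$ and $\bT$ of
$\bM$ are conjugate in $\bM$. So $g\in\bM N_{\bG}(\bT)$, and
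$N_{\bG}(\bT)/\bT$ is finite.
\end{proof}

\begin{lemma}\label{lem:unipotent}
Suppose that $g_i\in G$ and $g_i\mu_H\to\mu$. Let $v\in S$ and
$Y\in\fh\otimes\Q_v$, and suppose that $Y_i=\Ad(g_{i,v})Y$ is unbounded. Then
there is a nilpotent $z\ne0$, which is a limit of scalar multiples of the $Y_i$,
such that $\mu$ is invariant under $\{\exp(sz):s\in\Q_v\}$.
\end{lemma}

\begin{proof}
Realize $\bG$ as a group of $n\times n$ matrices. After passing to a subsequence,
there are $t_i\to0$ in $\Q_v$ with $t_iY_i\to z\ne0$. The matrices $t_iY_i$ are
conjugate to $t_iY\to0$, so comparing characteristic polynomials gives $z^n=0$.

For small $t\in\Q_v$, the matrix $\exp(tY)-\sum_{k<n}t^kY^k/k!$ has norm
$O(|t|_v^n)$. By the Cayley--Hamilton theorem it lies in the span of
$1,Y,\dots,Y^{n-1}$. Hence
\[
\exp(tY)=\sum_{k<n}\Bigl(\frac{t^k}{k!}+O(|t|_v^n)\Bigr)Y^k
\]
with scalar error terms. Fix any $s\in\Q_v$, put $t=st_i$ and conjugate:
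\[
g_i\exp(st_iY)g_i^{-1}
=\sum_{k<n}\Bigl(\frac{s^k}{k!}+O_s(|t_i|_v)\Bigr)(t_iY_i)^k
\longrightarrow\exp(sz).
\]
For large $i$ the element $\exp(st_iY)$ lies in the open subgroup $H$, so the
left side preserves $g_i\mu_H$. Therefore $\exp(sz)$ preserves $\mu$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $\mu$ be a probability measure on $X$, and let $N$ be the largest normal
subgroup of $G$ that preserves $\mu$. If the group $\overline{N\Gamma}$ is open,
then $N$ is open and has finite index in $G$.
\end{lemma}

\begin{proof}
The open subgroup $\overline{N\Gamma}$ contains a lattice, so it has finite
index. The intersection $N_0$ of its conjugates is open, normal and of finite
index. It suffices to show that $N_0$ preserves $\mu$.

Let $f\in C_c(G)$. The measure $f*\mu=\int_Gf(g)\,g\mu\,dg$ is $N$-invariant,
because each $g\mu$ is. It has a continuous density with respect to $\mu_G$. As a
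function on $G$, this density is left $N$-invariant and right
$\Gamma$-invariant. Left and right invariance under a normal subgroup are
equivalent. So the density is right $\overline{N\Gamma}$-invariant, and hence
left $N_0$-invariant. Thus $N_0$ preserves $f*\mu$. Now let $f$ run through an
approximate identity.
\end{proof}

\section{Measure rigidity: proof of Theorem~\ref{thm:main}}\label{sec:rigidity}
We first deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:generic}, and then
prove the latter.

\subsection{Reduction to generic sequences}
Let $g_i\in G$. By Corollary~\ref{cor:tight}, all the orbits $g_iH\Gamma/\Gamma$
meet one compact set. So $g_ih_i=b_i\gamma_i$ with $h_i\in H$,
$\gamma_i\in\Gamma$ and $b_i$ bounded. Thus $g_i\mu_H=b_i\gamma_i\mu_H$, and we
may assume that $b_i\to b$.

Among the connected $\Q$-subgroups that contain $\gamma_i\bH\gamma_i^{-1}$ for
infinitely many $i$, let $\bM$ have least dimension. Pass to the subsequence of
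these $i$. Lemma~\ref{lem:intermediate}, applied to $\gamma_1\bH\gamma_1^{-1}$,
shows that the $\gamma_i$ lie in finitely many cosets of $\bM$. After passing to
a further subsequence, they all lie in $\bM\gamma$, where $\gamma$ is one of
them.

Put $\bL=\gamma^{-1}\bM\gamma$. This group contains $\bH$, so by
Lemma~\ref{lem:intermediate} it satisfies the hypotheses imposed on $\bG$. The
elements $\gamma^{-1}\gamma_i$ lie in $\Gamma\cap\bL(\Q)$, and by the minimality
of $\bM$ they form a generic sequence for $\bL$. Apply Theorem~\ref{thm:generic}
on $\bL(\Q_S)/(\Gamma\cap\bL(\Q))$ and push the measures forward to $X$. Along a
subsequence we get $\gamma^{-1}\gamma_i\mu_H\to\mu_L$, with $L$ of finite index
in $\bL(\Q_S)$. Hence $g_i\mu_H\to b\gamma\mu_L$, as required.\qed

\subsection{Prerequisites}
We use the measure classification theorem of Ratner \cite{Rat95} and
Margulis--Tomanov \cite{MT94} in the arithmetic form given by Tomanov; see also
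\cite[Theorem 4.1]{Gui09}.

\begin{theorem}[{\cite[Theorem 2]{Tom00}}]\label{thm:Ratner}
Let $v\in S$, let $z\in\fg\otimes\Q_v$ be nilpotent, and let
$U=\{\exp(sz):s\in\Q_v\}$. Let $\nu$ be a $U$-invariant ergodic probability
measure on $X$. Then there are a connected $\Q$-subgroup $\mathbf P\subset\bG$, a
subgroup $P$ of finite index in $\mathbf P(\Q_S)$ and an element $g\in G$ such
that $P\Gamma/\Gamma$ is closed and periodic, $g^{-1}Ug\subset P$, and
$\nu=g\mu_P$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:generic}}
By Corollary~\ref{cor:tight} we may assume that $\gamma_i\mu_H$ converges to a
probability measure $\mu$. Let $N$ be the largest normal subgroup of $G$ that
preserves $\mu$. The group $\bG$ is an almost direct product of its central torus
and its $\Q$-simple factors. We claim that for each of these groups $\bF$,
\begin{equation}\label{eq:claim}
\overline{N\Gamma}\text{ contains a neighborhood of $e$ in }\bF(\Q_S).
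\end{equation}

\smallskip
\noindent\emph{Case 1: $\bF\subset\bH$.} This includes the central torus. Let $n$
be the index of $H$ in $\bH(\Q_S)$. The $n!$-th powers in $\bF(\Q_S)$ generate a
subgroup that is open in $\bF(\Q_S)$, normal in $G$ and contained in $H$. It
preserves every $\gamma_i\mu_H$, hence $\mu$, so it lies in $N$.

\smallskip
\noindent\emph{Case 2: $\bF\not\subset\bH$.} Let $\tau$ be the adjoint
representation on the simple ideal $\ff=\Lie\bF$. By
Proposition~\ref{prop:growth}, $\ell(\gamma_i)\to\infty$. Taking for $E$ a line
in $\fh\cap\ff$ in the definition of $\ell$, we find
$Y=\sigma w_E\in\fh\cap\ff$ and $v\in S$ such that $\|\Ad(\gamma_i)Y\|_v$ is
unbounded. By Lemma~\ref{lem:unipotent}, $\mu$ is invariant under
$U=\{\exp(sz):s\in\Q_v\}$ for a nonzero nilpotent $z\in\ff\otimes\Q_v$.

Apply Proposition~\ref{prop:hyperplane} to the hyperplane $W=z^\perp$ defined by
the Killing form of $\ff$. It shows that for $\mu$-almost every $g\Gamma$,
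\begin{equation}\label{eq:irrational}
\Ad(g_v^{-1})z\notin E\otimes\Q_v\qquad
\text{for every $\Q$-subspace }E\subsetneq\ff.
\end{equation}
Indeed, if \eqref{eq:irrational} fails for $E$, then a nonzero $y\in\ff$
orthogonal to $E$ satisfies $\Ad(g_v)y\in z^\perp$.

Almost every $U$-ergodic component $\nu$ of $\mu$ gives full measure to the
points satisfying \eqref{eq:irrational}. Write such a component as $\nu=g\mu_P$
by Theorem~\ref{thm:Ratner}. By ergodicity, $\nu$-almost every $U$-orbit is dense
in $gP\Gamma/\Gamma$. After replacing $g$ by a suitable element of $gP$, we may
therefore assume that $g$ satisfies \eqref{eq:irrational} and that
\begin{equation}\label{eq:dense}
P\Gamma=\overline{g^{-1}Ug\,\Gamma}.
\end{equation}
Since $g^{-1}Ug\subset P$, the vector $\Ad(g_v^{-1})z$ lies in
$(\ff\cap\Lie\mathbf P)\otimes\Q_v$. So \eqref{eq:irrational} forces
$\bF\subset\mathbf P$.

Consequently $gPg^{-1}$, which preserves $\nu$, contains a subgroup of finite
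index in $\bF(\Q_S)$. Every $G$-conjugate of $U$ is a divisible subgroup of
$\bF(\Q_S)$, and so preserves $\nu$. This holds for almost every $\nu$, so all
conjugates of $U$ preserve $\mu$. Thus they lie in $N$. Now \eqref{eq:dense}
gives $P\subset\overline{N\Gamma}$, and $P\cap\bF(\Q_S)$ is open in $\bF(\Q_S)$.
This proves \eqref{eq:claim}.

\smallskip
The multiplication map from the product of the groups $\bF(\Q_S)$ to $G$ has
bijective differential, so \eqref{eq:claim} shows that $\overline{N\Gamma}$ is
open. By Lemma~\ref{lem:normal}, $N$ is open and of finite index. Only finitely
many subgroups of $G$ contain $N$. After passing to a subsequence, the group
$L=N\gamma_iH\gamma_i^{-1}$ is therefore independent of $i$.

The orbit $L\Gamma/\Gamma$ supports every $\gamma_i\mu_H$. It is a finite union
of $N$-orbits, each open and closed, which $\gamma_iH\gamma_i^{-1}$ permutes
transitively. So $\gamma_i\mu_H$ divides its mass equally among these $N$-orbits.
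The same is then true of the limit $\mu$, and it is true of $\mu_L$. Both $\mu$
and $\mu_L$ are $N$-invariant, and an $N$-orbit carries at most one $N$-invariant
probability measure. Hence $\mu=\mu_L$.\qed

\end{document}
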